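# Classifying the Ultraviolet Completions of the Topological Portal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological portal couples the QCD baryon current to pseudo-Nambu–Goldstone dark matter on $SU(2)_D/U(1)_D$. Davighi, Greljo, Schöneweiß and Selimović recently embedded it in the Standard Model through one weakly coupled model. We determine what all completions have in common, and construct new ones. Anomaly matching forces quantised couplings to fermions beyond the light quarks, whatever the mediator. The only leptophobic solution is $B_1+B_2-2B_3$, and universal baryon number is impossible. Completions with one vector mediator are labelled by the portal coefficient $N$ and a shape parameter $\rho$. We give renormalisable models for every positive integer $N$ and every $\rho>0$, prove the sharp tree-level bound $\rho\le 2j_{\max}$ in terms of the largest dark spin, and exhibit a strongly coupled completion. These results turn model-specific constraints into general ones. They also show that the existing model has $N=1$ rather than 3, and that its excited state decays mainly to electrons for splittings of 200–300 MeV.

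## 1 Introduction

A portal between dark matter and the Standard Model (SM) usually has a free coefficient, and says little about the physics that generates it. A portal with a quantised coefficient is more informative. Its coefficient cannot change along the renormalisation group flow, so it restricts the ultraviolet (UV) theory even when that theory is strongly coupled.

### The topological portal

The interaction proposed in [2] is of this kind. Two dark pions $\chi_{1,2}$, with decay constant $f_D$, parametrise $S^2=SU(2)_D/U(1)_D$. They couple to the baryon current through

$$
\mathcal L_{\rm portal}=-2\pi N A_{D\mu}J_B^\mu,\qquad A_{D\mu}=\frac{j_\mu}{8\pi f_D^2}+\dots,\qquad j_\mu=\chi_1\partial_\mu\chi_2-\chi_2\partial_\mu\chi_1 , \tag{1.1}
$$

where $dA_D$ is the unit volume form on $S^2$. Ref. [3] identified the underlying 2-group symmetry and completed (1.1) with a Higgsed $U(1)_X$. Ref. [1] embedded this construction in the SM, using a scalar doublet and gauging $B_1+B_2-2B_3$, and computed the relic density and collider limits.

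### From one completion to all of them

The model of [1] is presented as an existence proof. Its third-family charges, and the flavour and bottomonium limits that follow from them, are treated as choices. A strongly coupled dark sector is left open. We go beyond this in three ways.

1. **Uniqueness.** In any completion, the couplings of $j_\mu$ to SM fermions obey three sum rules. Their only leptophobic solution is $B_1+B_2-2B_3$.
2. **Classification.** At two derivatives, a completion with one vector is fixed by $f_D$, its mass $m_X$, and two numbers $(N,\rho)$. We realise every $(N,\rho)\in\mathbb Z_{>0}\times\mathbb R_{>0}$. The doublet model of [1] is the point $(1,1)$.
3. **Strong coupling.** Two-flavour dark QCD completes the portal. The $SO(n)$ theory suggested in [1] cannot, however its anomaly is cancelled.

The tools have a long history. The couplings of Goldstone bosons to charged matter are those of Weinberg and Tomozawa [4,5], and the consistency of chiral fermions on a coset is governed by 't Hooft matching [6,7]. Related 2-group constraints on composite Higgs models, with a massless vector, appear in [8]. The doublet dark sector was studied in [9]. Our confining sector is minimal technicolour [10] with $SU(2)_L$ ungauged, which is also the $a=0$ case of the model of Harigaya and Nomura [11]. Our scalar chain is a non-abelian version of the clockwork [12].

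Section 2 derives the three results. Section 3 applies them to freeze-out, and Section 4 to the decays of $\chi_2$ and of the $\Upsilon$. We conclude in Section 5.

## 2 UV completions of the topological portal

We begin with statements that make no reference to a mediator. We then specialise to one vector boson and construct models.

### 2.1 What symmetry requires of any completion

By a completion we mean a theory with the following properties.

- **(A)** It has a limit in which $SU(2)_D$ is exact, commutes with the SM gauge group, and is spontaneously broken to $U(1)_D$.
- **(B)** In this limit, every new state with SM charges is massive, and stays massive when the Higgs vacuum expectation value (vev) is turned off.
- **(C)** A parity $\chi_i\to-\chi_i$, under which SM fields are even, stabilises the dark matter.
- **(D)** The first two quark families couple universally to $j_\mu$.

Properties (A) and (B) say that the low-energy theory is the SM coupled to an $S^2$ sigma model. Property (D) is the portal itself, extended to charm as in [1].

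#### Quantised couplings

Write $g=\exp[i(\chi_1\sigma_1+\chi_2\sigma_2)/2f_D]$ and $g^\dagger\partial_\mu g=\frac i2\omega^a_\mu\sigma_a$. To leading order,

$$
\omega^{1,2}_\mu=\frac{\partial_\mu\chi_{1,2}}{f_D},\qquad \omega^3_\mu=\frac{j_\mu}{2f_D^2}=4\pi A_{D\mu}. \tag{2.1}
$$

Let $Q_\psi$ be the $U(1)_D$ charge of an SM field, normalised so that the dark pions have charge $\pm1$. We use a hypercharge rotation to make the Higgs neutral. Under $SU(2)_D$, the form $\omega^3$ transforms as a connection, so it can appear only through $\partial_\mu+iQ_\psi\omega^3_\mu$ or through its curvature [4]. The $\chi_1\chi_2$ couplings of dimension six are therefore

$$
\mathcal L\supset-\frac{j_\mu}{2f_D^2}\sum_\psi Q_\psi\,\bar\psi\gamma^\mu\psi+c\,j_\mu\partial_\nu B^{\mu\nu}, \tag{2.2}
$$

where $B^{\mu\nu}$ is the hypercharge field strength.

There are no further terms. By (C), the covariant objects $\omega^{1,2}$ occur in pairs. At dimension six a pair can multiply only $B_{\mu\nu}$, which gives the last term, or $H^\dagger H$, which is diagonal in $\chi_{1,2}$.

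Let $Q$ be the common charge of the light quarks. Their current is $3J_B$, so comparison with (1.1) gives

$$
N=6Q,\qquad G\equiv\frac{Q}{2f_D^2}=\frac{N}{12f_D^2}. \tag{2.3}
$$

Thus $N/2$ is the $U(1)_D$ charge of the nucleon. We take $N>0$. We call a completion *leptophobic* if all leptons have $Q_\psi=0$ and $c$ is of loop size.

#### Sum rules

The mixed anomaly of $SU(2)_D$ with two SM gauge bosons is an invariant linear function on $\mathfrak{su}(2)$, so it vanishes. The generator of $U(1)_D$ differs from $T_3$ at most by a gauge generator, which is also anomaly-free. Hence $U(1)_D$ has no anomaly with two SM gauge bosons in the UV.

Now turn off the Higgs vev and compute the same anomaly at low energy. Since $U(1)_D$ is unbroken, no Goldstone field shifts under it, and no Wess–Zumino term contributes. Massive states do not contribute either [6,7]. By (B), only the SM fermions remain.

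Let $Q_\ell$ and $Q_e$ be the charges of the lepton doublets and singlets, summed over families. The $SU(3)_c^2$, $SU(2)_L^2$ and $U(1)_Y^2$ anomalies give, respectively,

$$
\begin{aligned}
2Q_{q_3}-Q_{t_R}-Q_{b_R}&=0,\\
6Q+3Q_{q_3}+Q_\ell&=0,\\
-3Q+\tfrac16Q_{q_3}-\tfrac43Q_{t_R}-\tfrac13Q_{b_R}+\tfrac12Q_\ell-Q_e&=0 .
\end{aligned} \tag{2.4}
$$

These hold at any coupling, and for any number and spin of mediators. In particular, the light-quark portal cannot exist alone.

Set $Q_\ell=Q_e=0$. The second equation gives $Q_{q_3}=-2Q$. The other two become $Q_{t_R}+Q_{b_R}=-4Q$ and $4Q_{t_R}+Q_{b_R}=-10Q$. Therefore

$$
\boxed{\,Q_{q_3}=Q_{t_R}=Q_{b_R}=-2Q\,} \tag{2.5}
$$

and **every leptophobic completion couples the dark pions to $B_1+B_2-2B_3$.**

If instead the quark charges are family universal, then

$$
Q_\ell=-9Q=-\tfrac32N , \tag{2.6}
$$

and neutrinos couple at tree level.

When $Q_{q_3}\neq Q$, the left-handed charge matrix contains a rank-one projector. In the up and down mass bases this is $aa^\dagger$ and $bb^\dagger$, with unit vectors related by $a=V_{\rm CKM}b$ [1]. Both are diagonal only if $V_{\rm CKM}$ has an entry of unit modulus, which it does not. Every completion thus has tree-level couplings either to neutrinos or to flavour-changing quark currents.

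### 2.2 Completions with one vector mediator

Suppose now that the mediator is a Higgsed $U(1)_X$. The SM fermions are $SU(2)_D$ singlets with charges $x_\psi$, and do not mix with heavy fermions in the symmetric limit.

At $g_X=0$ there are three Goldstone bosons, one of which will be eaten. Their manifold $P$ is an orbit of $SU(2)_D\times U(1)_X$, whose stabiliser is generated by

$$
Q_D=T_3+\eta X . \tag{2.7}
$$

Then $Q_\psi=\eta x_\psi$ and $N=6\eta x_q$, where $x_q$ is the light-quark charge. A portal requires $\eta\ne0$, and we write $\eta=1/(2x)$. In that case $SU(2)_D$ alone acts transitively on $P$, so $P$ is a finite quotient of $S^3$.

The tangent space of $P$ splits under $U(1)_D$ into a charged plane and a neutral line. The invariant two-derivative action therefore has two constants:

$$
\mathcal L=\frac{f_D^2}{2}\left[(\omega^1)^2+(\omega^2)^2\right]+\frac{F^2}{2}\left(\tfrac12\omega^3+xg_XX\right)^2+g_XX_\mu\sum_\psi x_\psi\bar\psi\gamma^\mu\psi . \tag{2.8}
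$$

Define $\rho=F^2/4f_D^2$, so that $\rho=1$ is the round sphere. Expanding (2.8) gives $m_X=xg_XF$ and a vertex $g_\chi X_\mu j^\mu$ with $g_\chi=\rho\,xg_X$. With $g_q=x_qg_X$, we obtain

$$
\boxed{\;N=\frac{3x_q}{x},\qquad g_q=\frac{N\,m_X}{6\sqrt\rho\,f_D},\qquad g_\chi=\frac{\sqrt\rho\;m_X}{2f_D}\;} \tag{2.9}
$$

The product $g_qg_\chi/m_X^2=G$ is independent of $\rho$, as (2.3) requires. The ratio is $g_\chi/g_q=3\rho/N$.

#### The value of the coefficient

For one doublet of charge $x_\phi$ we have $x=x_\phi$, and so $N=3x_q/x_\phi$. Ref. [1] instead takes $N=3x_q$ for all $x_\phi$, appealing to a quotient of the target space. A global identification cannot change a local vertex, and the difference can be checked with the Feynman rules of [1]. For $x_q=1$ and $x_\phi=3$, these give $G=3g_X^2/m_X^2$ and $f_D=m_X/6g_X$. Hence $N=12f_D^2G=1$.

Quark mixing explains why this is an integer. Because $e^{4\pi iT_3}=1$, the unbroken element $e^{4\pi iQ_D}=e^{2\pi iX/x}$ is a pure gauge transformation. It therefore survives small explicit breaking of $SU(2)_D$. By (2.5), it multiplies a bilinear $\bar q_aq_3$, with $a=1,2$, by $e^{-2\pi iN}$. In a leptophobic completion, $V_{cb}\ne0$ thus forces $N\in\mathbb Z$.

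Ref. [1] also varies the dark charge by adding an $X$-charged singlet with vev $v_S$. Such a vev is not annihilated by (2.7), and the symmetric limit has an extra Goldstone boson. In that model

$$
12f_D^2G=\frac{3x_qx_\phi v_D^2}{x_\phi^2v_D^2+9x_q^2v_S^2},
$$

where $v_D=2f_D$ is the doublet vev. This varies continuously, so the coefficient is not quantised. Section 2.3 gives models that vary $g_\chi/g_q$ at fixed integer $N$.

#### Why extra fermions do not help

Universal baryon number is usually gauged by adding heavy electroweak fermions [13]. Equation (2.4) excludes this. The obstruction remains even if their Yukawa couplings break $SU(2)_D$ strongly.

To see this, let $\mathcal M(p)$ be the mass matrix of the heavy fermions in one SM representation, at a point $p\in P$. The $X$ charge of $\det\mathcal M$ is proportional to their contribution to the mixed anomalies. If $\det\mathcal M$ never vanishes, its phase is a map $P\to S^1$, and its winding along a $U(1)_X$ orbit is that charge. Since $\pi_1(P)$ is finite, the winding is zero.

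Fermions that cancel an SM anomaly must therefore become massless somewhere on the sphere, and the sigma model fails there.

#### A bound on the shape parameter

Let the breaking be due to canonically normalised scalars of spins $j_a\le j_{\max}$, with vevs $v_a/\sqrt2$. Each vev is annihilated by $Q_D$. It is therefore an eigenvector of $T_3$, with eigenvalue $-m_a$, and has $X$ charge $2m_ax$. Using $\langle T_1^2+T_2^2\rangle=j_a(j_a+1)-m_a^2$ in the kinetic terms gives

$$
F^2=\sum_a4m_a^2v_a^2,\qquad 4f_D^2=\sum_a2\left[j_a(j_a+1)-m_a^2\right]v_a^2 . \tag{2.10}
$$

Real multiplets are $X$-neutral and add only to $f_D$. Since $j_a(j_a+1)-m_a^2\ge|m_a|$, comparing the sums term by term gives, at tree level,

$$
\rho\le2j_{\max}. \tag{2.11}
$$

A single multiplet with $m=j$ saturates the bound. Any number of doublets gives $\rho=1$.

### 2.3 Weakly coupled models for every $N$ and $\rho$

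Take $x=3$ and $x_q=N$, with third-family charge $-2N$. This assignment is anomaly-free without new fermions.

#### The vacuum manifold

Represent spin $k/2$ by homogeneous polynomials of degree $k$ in $z_1,z_2$. Give them the invariant norm, in which monomials are orthogonal and $\|z_1^pz_2^{k-p}\|^2=\binom kp^{-1}$. Multiplication of polynomials is then $SU(2)_D$ covariant.

Introduce complex scalars $\Phi_0,\dots,\Phi_n$ of degree $k_a=2^a$ and $X$ charge $k_ax$. Their potential is

$$
V_0=\lambda_0\left(\|\Phi_0\|^2-\tfrac12v_0^2\right)^2+\sum_{a=0}^{n-1}\lambda_{a+1}\left\|M_a\Phi_{a+1}-\Phi_a^2\right\|^2,\qquad\lambda_a,M_a>0 . \tag{2.12}
$$

It is renormalisable, invariant and non-negative. It vanishes exactly when $\|\Phi_0\|^2=v_0^2/2$ and $\Phi_{a+1}=\Phi_a^2/M_a$. The global minima therefore form the $S^3$ swept out by $\Phi_0$.

The second variation is also a sum of squares. It vanishes only if

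$$
\mathrm{Re}\langle\Phi_0,\delta\Phi_0\rangle=0,\qquad \delta\Phi_{a+1}=2\Phi_a\,\delta\Phi_a/M_a ,
$$

which leaves three directions. All other scalars are massive. Because the minimum is non-degenerate transverse to its orbit, small symmetric corrections preserve the orbit and its stabiliser, and hence $N$.

Choose $\langle\Phi_a\rangle=v_az_2^{k_a}/\sqrt2$, where $v_{a+1}=v_a^2/(\sqrt2M_a)$. The $v_a$ can take any positive values. Equation (2.10) gives

$$
\rho=\frac{\sum_ak_a^2v_a^2}{\sum_ak_av_a^2}. \tag{2.13}
$$

This covers $1<\rho<2^n$, and comes arbitrarily close to (2.11). The case $n=0$ gives $\rho=1$.

For $\rho<1$, keep only $\Phi_0$ and add a real triplet $\Sigma_b$ with potential $\lambda\sum_b(M\Sigma_b-\Phi_0^\dagger\sigma_b\Phi_0)^2$. The same argument applies, and $\rho=v_0^2/(v_0^2+4v_\Sigma^2)$. Every pair $(N,\rho)$ is therefore realised, and is perturbative for small enough couplings.

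#### Masses and quark mixing

On the chain, $Q_D=T_3+k_a/2$ counts powers of $z_1$. We break $SU(2)_D$ with

$$
V_1=\mu^2\sum_a\langle\Phi_a,Q_D\Phi_a\rangle+\kappa\Big(\sum_a\langle\Phi_a,T_1\Phi_a\rangle\Big)^2,\qquad\mu^2,\kappa>0 . \tag{2.14}
$$

Both terms are non-negative and vanish on our vacuum, which remains a global minimum. Both respect the parity $(-1)^{Q_D}$ acting on the dark scalars.

Let $\Phi$ denote the whole chain. The Goldstone fluctuation is $\delta\Phi=(\chi_2+i\chi_1)T_1\langle\Phi\rangle/f_D$, with $\|T_1\langle\Phi\rangle\|^2=f_D^2/2$. The first term of (2.14) is proportional to the identity on the modes with $Q_D=1$. The bracket in the second term equals $f_D\chi_2$ at linear order. There is thus no tree-level mixing with heavy scalars, and

$$
m_1^2=\mu^2,\qquad m_2^2=\mu^2+2\kappa f_D^2 . \tag{2.15}
$$

For $N=1$, the vector-like quarks of [1] generate the CKM matrix through the parity-even component of $\Phi_0$. For larger $N$, a chain of $N$ such insertions supplies the required charge $3x_q=Nx$.

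### 2.4 A strongly coupled model

Ref. [1] suggests an $SO(n)$ gauge theory with two Weyl flavours of equal, non-zero $X$ charge, and notes that $U(1)_X$ is anomalous. There is a second obstruction. The condensate $\langle\psi_i\psi_j\rangle\propto\delta_{ij}$ is invariant under $SO(2)\subset SU(2)_D$ alone, but it carries $X$ charge. Invariance under (2.7) forces $\eta=0$. So $N=0$, whichever fermions are added to cancel the anomaly.

What is needed is three Goldstone bosons before gauging. The standard chiral cosets have dimensions $k^2-1$, $\frac12k(k+1)-1$ and $2k^2-k-1$. Only the first can equal three, at $k=2$. We therefore take a dark colour group $SU(n_D)$, with $n_D\ge3$, and the following SM-singlet fermions.

| Field | $SU(n_D)$ | $SU(2)_D$ | $U(1)_X$ |
|---|---|---|---|
| $\psi_L$ | $\mathbf{n_D}$ | $\mathbf 2$ | $0$ |
| $\psi_R^{+}$ | $\mathbf{n_D}$ | $\mathbf 1$ | $+x$ |
| $\psi_R^{-}$ | $\mathbf{n_D}$ | $\mathbf 1$ | $-x$ |

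Dark colour is vector-like. The $SU(n_D)^2U(1)_X$, $U(1)_X^3$ and gravitational anomalies cancel between $\psi_R^\pm$. Gauge invariance forbids mass terms, and $SU(2)_D$ is exact.

We assume the chiral symmetry breaking of ordinary two-flavour QCD. The pion field $U\sim\psi_L\bar\psi_R$ transforms as $U\to g_DUe^{-i\alpha x\sigma_3}$. Its kinetic term is

$$
\frac{F^2}{4}\mathrm{Tr}\left|\partial U+ixg_XX\,U\sigma_3\right|^2=\frac{F^2}{8}\left[(\omega^1)^2+(\omega^2)^2\right]+\frac{F^2}{2}\left(\tfrac12\omega^3+xg_XX\right)^2 . \tag{2.16}
$$

This is (2.8) with $\rho=1$. Choosing $x=3$ and $x_q=N$ produces the portal with any integer coefficient, and $f_D=F/2$ arises by dimensional transmutation.

Explicit breaking can be supplied by a doublet $\Phi$ of positive mass squared, coupled through $y\,\bar\psi_L(\tilde\Phi\psi_R^++\Phi\psi_R^-)+\text{h.c.}$ It acquires an aligned, induced vev [14], which leaves $N$ and $\rho$ unchanged. The mass and flavour terms of [1] can then be written with $\Phi$. We do not study the cosmology of the dark baryons.

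## 3 Thermal freeze-out

From here on we consider leptophobic completions unless stated otherwise. With a vector mediator, the amplitude for $\chi_1\chi_2\to q\bar q$ is proportional to $G/(1-s/m_X^2)$. Away from the pole, the relic density therefore depends on the couplings only through $N/f_D^2$.

For $m_1\simeq m_2=m_\chi$, the cross section of [1] becomes $\sigma v=bv^2$, with

$$
b=\frac{S\,G^2m_\chi^2}{6\pi\,(1-4m_\chi^2/m_X^2)^2},\qquad S=3\sum_q\frac{Q_q^2}{Q^2}. \tag{3.1}
$$

By (2.5), $S=24$ above the $b\bar b$ threshold and $S=12$ between the charm and bottom thresholds. The standard freeze-out approximation gives

$$
\Omega h^2\simeq8.5\times10^{-11}\,{\rm GeV}^{-2}\;\frac{2x_f^2}{3b\sqrt{g_*}} .
$$

With $x_f=m_\chi/T_f\simeq21$ and $g_*\simeq60$, the observed abundance needs $b\simeq2.7\times10^{-8}\,{\rm GeV}^{-2}$. This corresponds to

$$
G_{\rm th}\simeq1.5\times10^{-5}\,{\rm GeV}^{-2}\;\frac{10\ {\rm GeV}}{m_\chi}\sqrt{\frac{24}{S}}\;\left|1-\frac{4m_\chi^2}{m_X^2}\right| . \tag{3.2}
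$$

A mass splitting raises this value.

Meson mixing constrains a different combination. For the charges (2.5), Ref. [1] optimises over the flavour alignment and finds $g_q<0.014$ at $m_X=20$ GeV, scaling roughly linearly with $m_X$ above 5 GeV. That result assumes that left-handed $X$ exchange dominates the new contributions. Under the same assumption, it now applies to every leptophobic model of Section 2.2. From (2.9),

$$
G=\frac{3\rho}{N}\frac{g_q^2}{m_X^2}\lesssim1.5\times10^{-6}\,{\rm GeV}^{-2}\,\frac\rho N . \tag{3.3}
$$

Non-resonant freeze-out therefore requires

$$
\frac\rho N\gtrsim10\;\frac{10\ {\rm GeV}}{m_\chi}\left|1-\frac{4m_\chi^2}{m_X^2}\right| . \tag{3.4}
$$

At $m_\chi=10$ GeV, a heavy mediator needs $\rho\gtrsim10N$. By (2.11), a weakly coupled model must then contain a multiplet of spin about five or more. All doublet models, and the composite model, are pushed towards the resonance.

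Conversely, at fixed $G$ and $m_X$ the quark coupling falls as $\rho^{-1/2}$. The lower non-resonant branch of [1] has $g_q\le0.05$ at $\rho=1$. For $m_X\ge15$ GeV it moves below the mixing limit once $\rho\ge23$, which the $n=5$ chain allows.

This removes the bound from $X$ exchange, but does not establish a viable model. The doublet vev $v_0\le2f_D$ is then small, and we have not evaluated the additional flavour violation from the states that generate the CKM matrix.

## 4 Collider phenomenology

The low-energy observables below follow from (2.2) and (2.5), without reference to $\rho$.

### 4.1 Decays of the excited state

Let $\Delta m=m_2-m_1\ll m_1$. The portal gives the vertex $C\,\epsilon^{\mu\nu\rho\sigma}\pi^0F_{\mu\nu}\partial_\rho\chi_1\partial_\sigma\chi_2$ [2], with

$$
C=\frac{Ne}{16\pi^2f_\pi f_D^2}=\frac{3eG}{4\pi^2f_\pi}. \tag{4.1}
$$

For the model of [1], this is one third of the value used there. Their phase-space integral gives

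$$
\Gamma_{\pi^0\gamma}=\frac{C^2\Delta m^7}{1680\pi^3}\,h,\qquad h=\frac{35}{4}\int_r^1dy\,\frac{(y-r)^3}{y^2}(1-y)^{3/2}, \tag{4.2}
$$

where $r=m_{\pi^0}^2/\Delta m^2$. With $u=\sqrt{1-r}$, the integral is

$$
h=\tfrac{35}{4}\left[\tfrac25(1-3r)u^5-\tfrac27u^7-3r^2u^3+3r^2(2+r)({\rm artanh}\,u-u)\right].
$$

A quark loop also connects $j_\mu$ to the photon, and hence to electrons. This mechanism is well known for baryonic vectors [15]. Ref. [1] mentions the SM thresholds, but omits them from its widths.

The induced electron coupling is $G\alpha L/\pi$. A quark of electric charge $e_q$ contributes $e_q(Q_q/Q)\ln(\mu^2/m_q^2)$ to $L$. The weights are $\frac23,\frac23,-\frac43$ for $c,b,t$, and those of $u,d,s$ sum to zero. The scale $\mu$ therefore cancels:

$$
L=\frac43\ln\frac{m_t^2}{m_bm_c}+L_{uds}+L_{\rm UV}\simeq11.4+L_{\rm UV}. \tag{4.3}
$$

We used $(m_t,m_b,m_c)=(163,4.18,1.27)$ GeV. The term $L_{uds}$ vanishes in the $SU(3)$ limit, and we neglect it; its size is roughly $\frac13\ln(m_\phi^2/m_\omega^2)\approx0.2$. The term $L_{\rm UV}$ represents $c$ above the top threshold.

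Because the charges are unique, the large logarithm is the same in every leptophobic completion. The mixing used in [1] corresponds to $L=2/3$.

The leptonic width is $\Gamma_{ee}=(G\alpha L/\pi)^2\Delta m^5/60\pi^3$, so that

$$
\frac{\Gamma_{\pi^0\gamma}}{\Gamma_{ee}}=\frac{9\,\Delta m^2\,h}{112\pi\alpha f_\pi^2L^2}\simeq3.2\,h\left(\frac{\Delta m}{\rm GeV}\right)^2\left(\frac{11.4}{L}\right)^2 . \tag{4.4}
$$

As a check, setting $L=2/3$ and tripling $C$ reproduces the branching ratio 0.83 found in [1] at 200 MeV. For $L_{\rm UV}=0$ we instead obtain the following. Our entries are upper bounds at this order, since they omit the muon channel.

| $\Delta m$ [MeV] | 200 | 300 | 500 |
|---|---|---|---|
| $h$ | 0.014 | 0.17 | 0.52 |
| ${\rm Br}(\chi_2\to\chi_1\pi^0\gamma)$, this work | 0.002 | 0.05 | 0.29 |
| ${\rm Br}(\chi_2\to\chi_1\pi^0\gamma)$, Ref. [1] | 0.83 | 0.99 | 1.0 |

Including the $\omega$ pole would raise $\Gamma_{\pi^0\gamma}$ by at most $(1-\Delta m^2/m_\omega^2)^{-2}$. This is 1.4 at 300 MeV and 2.9 at 500 MeV, where the modes become comparable.

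At 200–300 MeV the topological mode can therefore dominate only if $L_{\rm UV}$ cancels most of the SM logarithm. The up-type vector-like quark of [1] contributes with the same sign as that logarithm. Below the pion threshold, the lifetime is shorter than in [1] by a factor $(11.4\times3/2)^2\approx290$.

Family-universal completions suppress the topological mode further. Equation (2.6) and the Cauchy–Schwarz inequality give $\sum_iQ_{\ell_i}^2\ge27Q^2$. Hence $\Gamma_{\nu\bar\nu}\ge27G^2\Delta m^5/120\pi^3$, and the $\pi^0\gamma$ branching ratio is below $10^{-4}$ for $\Delta m\le500$ MeV.

### 4.2 Bottomonium decays

Equation (2.5) fixes the $b$-quark coupling to be $-2G$. For mediators well above $m_\Upsilon$, we can compare directly with photon exchange, and the $\Upsilon$ wave function cancels:

$$
\frac{{\rm Br}(\Upsilon\to\chi_1\chi_2)}{{\rm Br}(\Upsilon\to\mu^+\mu^-)}=\frac{\beta^3}{4}\left(\frac{N\,m_\Upsilon^2}{8\pi\alpha f_D^2}\right)^2,\qquad\beta=\sqrt{1-\frac{4m_\chi^2}{m_\Upsilon^2}} . \tag{4.5}
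$$

BaBar finds ${\rm Br}(\Upsilon(1S)\to{\rm invisible})<3.0\times10^{-4}$ [16], which bounds this ratio by 0.012. Provided $\chi_2$ leaves the detector, and taking $\alpha=1/132$,

$$
f_D>46\ {\rm GeV}\,\sqrt N\,\beta^{3/4}. \tag{4.6}
$$

Ref. [1] derived the corresponding limit for its own model. Here it holds in every leptophobic completion with heavy mediators, with no assumption about flavour alignment.

At $m_\chi=3$ GeV, the bound is $G<5.7\times10^{-5}\,{\rm GeV}^{-2}$, whereas (3.2) requires about $7\times10^{-5}\,{\rm GeV}^{-2}$. The gap widens at lower mass. Where the quark-level rate applies, leptophobic freeze-out through the contact interaction is thus excluded below about 3 GeV.

## 5 Conclusions

The coefficient of the topological portal is twice the dark charge of the nucleon, and this charge cannot be assigned to the light quarks alone. Anomaly matching requires either neutrino couplings or family-dependent quark couplings. It leaves $B_1+B_2-2B_3$ as the only leptophobic possibility. The charges chosen in [1] are therefore a prediction of the leptophobic portal.

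The dark sector has more freedom. With one vector mediator, it is described at two derivatives by $f_D$, $m_X$, $N$ and $\rho$. We constructed renormalisable models for every positive integer $N$ and every $\rho>0$, together with a confining model at $\rho=1$. The bound $\rho\le2j_{\max}$ quantifies what a weakly coupled model needs in order to leave the resonant region.

These structural results follow from assumptions (A)–(D) and those of Section 2.2. The composite model also assumes QCD-like chiral symmetry breaking. The freeze-out and decay numbers are leading-order analytic estimates, and we have not repeated the collider recasts of [1]. Whether a large-$\rho$ model can generate the CKM matrix within all flavour limits remains open.

For experiment, the $b$-quark coupling is unavoidable in the leptophobic case. Searches for the excited state should also include displaced $e^+e^-$ pairs, which dominate at splittings of 200–300 MeV unless the photon mixing is tuned.

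## References

[1] J. Davighi, A. Greljo, L. Schöneweiß and N. Selimović, *Opening the Topological Portal to Dark Sectors with Colliders*, arXiv:2609.10681.

[2] J. Davighi, A. Greljo and N. Selimović, *Topological Portal to the Dark Sector*, arXiv:2401.09528.

[3] J. Davighi and N. Lohitsiri, *WZW terms without anomalies: generalised symmetries in chiral Lagrangians*, arXiv:2407.20340.

[4] S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2239; C. Callan, S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2247.

[5] S. Weinberg, Phys. Rev. Lett. 17 (1966) 616; Y. Tomozawa, Nuovo Cim. A 46 (1966) 707.

[6] G. 't Hooft, NATO Sci. Ser. B 59 (1980) 135.

[7] A. Manohar, G. Moore and P. Nelson, Phys. Lett. B 152 (1985) 68; L. Alvarez-Gaumé and P. Ginsparg, Nucl. Phys. B 262 (1985) 439; J. Bagger, D. Nemeschansky and S. Yankielowicz, Nucl. Phys. B 262 (1985) 478.

[8] M. Anber, N. Chen and D. Liu, *Two-Group Constraints on Composite Higgs Models*, arXiv:2612.01929.

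[9] T. Abe and Y. Hamada, arXiv:2205.11919.

[10] S. Weinberg, Phys. Rev. D 19 (1979) 1277; L. Susskind, Phys. Rev. D 20 (1979) 2619.

[11] K. Harigaya and Y. Nomura, *Light Chiral Dark Sector*, arXiv:1603.03430.

[12] K. Choi and S. H. Im, arXiv:1511.00132; D. E. Kaplan and R. Rattazzi, arXiv:1511.01827.

[13] P. Fileviez Pérez and M. B. Wise, arXiv:1002.1754. For a recent application to inelastic dark matter, see X.-Y. Du, W. Huang and K. Xie, arXiv:2609.07225.

[14] E. H. Simmons, Nucl. Phys. B 312 (1989) 253.

[15] B. Holdom, Phys. Lett. B 166 (1986) 196; C. Carone and H. Murayama, Phys. Rev. D 52 (1995) 484; A. L. Foguel, P. Reimitz and R. Zukanovich Funchal, arXiv:2410.00881.

[16] BaBar Collaboration, Phys. Rev. Lett. 103 (2009) 251801.
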